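\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\N}{\nabla}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\hg}{\hat g}
\newcommand{\hJ}{\hat J}
\newcommand{\hf}{\hat f}
\newcommand{\IP}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Complete generalized K\"ahler-Ricci solitons of symplectic type]{Complete
generalized K\"ahler-Ricci solitons of symplectic type and toric K\"ahler geometry}
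\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every complete, simply connected, four-dimensional generalized
K\"ahler-Ricci soliton of rank two and symplectic type is a deformation of a
complete toric steady K\"ahler-Ricci soliton, as conjectured by Apostolov,
Barbaro, Streets and Ustinovskiy. The main step is a properness and convexity
theorem for the moment map of a complete toric steady K\"ahler-Ricci soliton.
It holds in all dimensions and needs no bound on curvature or topology.
\end{abstract}


\maketitle

\section{Introduction}

A generalized K\"ahler structure \cite{GHR,Gualtieri} consists of a Riemannian
metric $g$ and two orthogonal complex structures $I,J$ whose K\"ahler forms
satisfy
\begin{align*}
-d^c_I\omega_I=H=d^c_J\omega_J,\qquad dH=0.
\end{align*}
It is of \emph{symplectic type} if $I+J$ is everywhere invertible. Streets and
Tian \cite{STGK} extended K\"ahler-Ricci flow to these structures. The steady
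gradient solitons of their flow, called \emph{generalized K\"ahler-Ricci
solitons}, are the solutions of
\begin{align}\label{soliton}
\Rc-\tfrac14H^2+\N^2f=0,\qquad d^*H+i_{\N f}H=0,
\end{align}
where $H^2_{ij}=H_{ipq}H_j^{\ pq}$. On a soliton the weighted scalar curvature
\begin{align*}
\lambda=R-\tfrac1{12}|H|^2+2\Delta f-|\N f|^2
\end{align*}
is constant. Complete solitons are the natural candidates for pointed limits of
the flow, so one would like to classify them.

In dimension four a soliton carries two canonical Killing fields $X_I,X_J$, and
the problem divides according to the rank of their span. Streets and Ustinovskiy
treated compact solitons in \cite{SU1}. In \cite{SU2} they constructed complete
rank one solitons by a Gibbons-Hawking ansatz, and classified the complete
solitons with nonzero Poisson tensor and at most one-dimensional isometry group,
assuming finite topology and a lower Ricci bound. Rank two was taken up by
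Apostolov, Barbaro, Streets and Ustinovskiy \cite{ABSU}. They proved that a rank
two soliton is \emph{locally} obtained from a toric steady K\"ahler-Ricci soliton
by an explicit modification called an $A$-deformation. Under global conditions on
the K\"ahler soliton they showed that the deformation is complete, and they
conjectured that all complete examples of symplectic type come from this
construction. We prove the conjecture in the following form.

\begin{thm}\label{main}
Let $(M^4,g,I,J,f)$ be a complete, simply connected generalized K\"ahler-Ricci
soliton of rank two and symplectic type. Then $\lambda<0$, and $(g,I,J)$ is an
$A$-deformation of a complete toric steady K\"ahler-Ricci soliton
$(M,\hg,\hJ,\hf)$. The fields $X_I,X_J$ generate a closed group $\G$ of
isometries, the moment map identifies $M/\G$ with a closed convex set
$\bar P\subset\R^2$, and one of the following holds.
\begin{enumerate}
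\item $\bar P$ is a plane or a half-plane. After dividing by a discrete subgroup
of $\G$ acting freely, the action becomes that of a two-torus with proper moment
map.
\item $\G$ is a two-torus, the moment map is proper, and $(M,\hJ)$ is the toric
surface with rays $(j,1)$, where $j$ runs over a possibly infinite set of at
least two consecutive integers.
\end{enumerate}
If $\Rc_g\geq-\Lambda g$ with $\Lambda\geq0$, then $\G$ has at most
$2+4\Lambda/|\lambda|$ fixed points. In case (2) the surface is then $\C^2$ or the
minimal resolution of an $A_k$ singularity.
\end{thm}

When the Killing fields have a common zero, a cohomological hypothesis can replace
symplectic type.

\begin{cor}\label{exact}
Let $(M^4,g,I,J,f)$ be a complete, simply connected rank two soliton. If $H$ is
exact and $X_I,X_J$ have a common zero, then, after possibly replacing $J$ by
$-J$, the soliton is of symplectic type and falls under case (2) of Theorem
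\ref{main}.
\end{cor}

The global assertions of Theorem \ref{main} come from a result in K\"ahler
geometry which holds in every dimension.

\begin{thm}\label{kahler}
Let $(M^{2m},\hg,\hJ,\hf)$ be a complete, simply connected toric steady
K\"ahler-Ricci soliton. Then the group $\G$ generated by the toric fields is
closed in the isometry group. The moment map induces a homeomorphism from $M/\G$
onto a closed convex subset of $\R^m$ which is locally a Delzant polyhedron, and
the action extends to a holomorphic action of the complexification of $\G$.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item Rank two, toric, and $A$-deformation are defined in Definitions
\ref{rankdef}, \ref{toricdef} and \ref{Adef}. The toric fields are not assumed to
have closed orbits.
\item Theorem \ref{main} needs some hypothesis such as symplectic type. The round
cylinder $S^3\times\R$ with $f=0$ is a rank two soliton
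(\cite{SU2} Example 4.3) with $\lambda>0$.
\item Theorem \ref{kahler} needs the soliton equation. A complete rotationally
symmetric metric of finite area on $\C$ has nonproper moment map, and the
rotation of the hyperbolic disc does not complexify.
\item Lemma \ref{completion} holds in all dimensions. Together with Theorem
\ref{kahler} and the local equivalence of \cite{ABSU}, it gives the same
reduction for complete toric solitons of type $A$ in higher dimensions.
\item We do not list the toric steady K\"ahler-Ricci solitons themselves. For
examples and partial classifications on surfaces see \cite{AC,Tran,NBC}.
\end{enumerate}
\end{rmk}

The proof starts from the angle $p$ between $I$ and $J$. The function
$\mu=\log\frac{1-p}{1+p}$ solves the heat equation along the flow
\cite{Streets}, and on a rank two soliton it is a linear combination of momenta.
This is the real Monge-Amp\`ere equation of a toric K\"ahler-Ricci soliton $\hg$.
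We write $\hg-g$ as a smooth nonnegative tensor on all of $M$, so that $\hg$ is
complete. What remains is to control the moment map at infinity.

For shrinking solitons one can use the properness of the potential
(cf.\ \cite{Cifarelli}), but the potential of a steady soliton need not be proper.
Instead we use that each momentum has constant drift Laplacian. A gradient
estimate in the manner of Cheng and Yau \cite{CY} shows that this constant is
positive for every momentum which is bounded below. The Monge-Amp\`ere equation
then forces the symplectic potential to be H\"older continuous up to the boundary
of the moment image, and this puts the boundary at finite distance. Completeness
was used earlier to determine the image of a moment map by Bielawski
\cite{Bielawski} for hyperK\"ahler metrics, and in \cite{SU2} for rank one
solitons.

The paper is organized as follows. Conventions and the toric formalism are
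collected in \S\ref{background}. In \S\ref{ranktwo} we construct the K\"ahler
metric attached to a rank two soliton. The global estimates are proved in
\S\ref{estimates}, and \S\ref{proofs} contains the proofs of the stated results.

\section{Background}\label{background}

\subsection{Notation and conventions}

Manifolds are connected. We set $\omega_I=g(I\cdot,\cdot)$ and
$\Delta_f=\Delta-\IP{\N f,\N\,\cdot\,}$. On a complex surface the Lee form is
defined by $d\omega_I=\theta_I\wedge\omega_I$, and we use the same symbol for the
dual vector field.

Let $(M^4,g,I,J)$ be generalized K\"ahler, with $I$ and $J$ inducing the same
orientation and $I\not\equiv\pm J$. Put $p=-\frac14\tr IJ$. Then $IJ+JI=-2p$ and
$|p|\leq1$, and symplectic type means $p>-1$. We use the following standard facts
(\cite{AGG,AG}; see also \cite{Streets} \S3, where $p$ has the opposite sign).
\begin{itemize}
\item The set $\{|p|=1\}$ is empty or a complex curve, so $M^\circ=\{|p|<1\}$ is
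connected and dense.
\item One has $\theta:=\theta_I=-\theta_J=\pm*H$ and
$dp=-\frac12\theta\circ[I,J]$.
\item The form $(1-p^2)^{-1}g([I,J]\cdot,\cdot)$ is closed on $M^\circ$.
\end{itemize}
On $M^\circ$ define
\begin{gather*}
c=\sqrt{\tfrac{1+p}2},\qquad s=\sqrt{\tfrac{1-p}2},\qquad
\mu=\log\frac{1-p}{1+p},\\
K_1=\frac{I+J}{2c},\qquad K_2=\frac{I-J}{2s},\qquad
K_3=K_1K_2=-\frac{[I,J]}{4cs}.
\end{gather*}
The $K_i$ are orthogonal and satisfy the quaternion relations. Write
$\omega_i=g(K_i\cdot,\cdot)$.

\begin{lemma}\label{triple}
On $M^\circ$ one has $K_3\theta=cs\,\N\mu$, and the forms
\begin{align*}
F_+=\frac{\omega_1}{c},\qquad F_-=\frac{\omega_2}{s},\qquad
\Omega=\frac{\omega_3}{cs}
\end{align*}
are closed. For a structure of symplectic type, $F_+$ extends to a symplectic
form on $M$.
\begin{proof}
We have $\N p=\frac12[I,J]\theta=-2csK_3\theta$ and $d\mu=-dp/(2c^2s^2)$, which
gives the first claim. Up to sign, $\Omega$ is the closed form recalled above.
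Next, $F_\pm=(\omega_I\pm\omega_J)/(1\pm p)$, which proves the last claim. Since
$*(\alpha\wedge\omega_i)=K_i\alpha$, the equation $dF_\pm=0$ is equivalent to
\begin{align*}
(1\pm p)(I\mp J)\theta=\pm(I\pm J)\N p.
\end{align*}
Both sides equal $4c^2sK_2\theta$ for the upper sign and $4cs^2K_1\theta$ for the
lower sign.
\end{proof}
\end{lemma}

On a soliton the vector fields
\begin{align*}
X_I=\tfrac12I(\theta_I-\N f),\qquad X_J=\tfrac12J(\theta_J-\N f)
\end{align*}
are Killing \cite{SU2}. The following is the setting of \cite{ABSU} \S4.

\begin{defn}\label{rankdef}
A four-dimensional soliton has \emph{rank two} if $I$ and $J$ induce the same
orientation, $I\not\equiv\pm J$, and the fields $X_I,X_J$ preserve $(g,I,J)$ and
are linearly independent at some point.
\end{defn}

These fields commute. Indeed, $X_I$ preserves $\theta$ and
$\N f=\theta+2IX_I$, so it preserves $X_J$.

\subsection{Toric K\"ahler-Ricci solitons}

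\begin{defn}\label{toricdef}
A K\"ahler manifold $(M^{2m},\hg,\hJ)$ with K\"ahler form $F$ is \emph{toric} if
it is equipped with Killing fields $X_1,\dots,X_m$, independent at some point, and
a moment map $\xi:M\to\R^m$, such that
\begin{align*}
d\xi_i=-F(X_i,\cdot),\qquad F(X_i,X_j)=0.
\end{align*}
It is a \emph{toric steady soliton} if $\Rc_{\hg}+\N^2\hf=0$ for a function $\hf$
invariant under the $X_i$.
\end{defn}

Let $\fg$ be the span of the $X_i$, and write $X_w=w^iX_i$ for $w\in\R^m$. The
fields $X_i$ and $\N\xi_i=-\hJ X_i$ are holomorphic and all commute. They form a
frame on the complement $M^\circ$ of a divisor. (In \S\ref{ranktwo} this set will
coincide with $\{|p|<1\}$.) The dual coframe is closed, and we denote it by
$dt^i,d\eta^i$. With $G_{ij}=\hg(X_i,X_j)$ we obtain the usual description
\cite{Guillemin}
\begin{align}\label{toricform}
\hg=G^{ij}d\xi_i\,d\xi_j+G_{ij}dt^idt^j,\qquad F=d\xi_i\wedge dt^i,\qquad
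d\eta^i=G^{ij}d\xi_j,
\end{align}
and $\eta+\ii t$ are local holomorphic coordinates. Conversely, suppose that $G$
is positive definite and the forms $dt^i$ and $G^{ij}d\xi_j$ are closed. Then
(\ref{toricform}) defines a toric K\"ahler metric.

\begin{lemma}\label{killing}
A Killing field $Y$ which commutes with $\fg$ and annihilates $\xi$ belongs to
$\fg$.
\begin{proof}
On $M^\circ$ we have $Y=y^iX_i$ with $X_jy^i=0$. For any vector $Z$,
$0=(\mathcal L_Y\hg)(Z,X_j)=G_{ij}\,dy^i(Z)$. Hence the $y^i$ are constant.
\end{proof}
\end{lemma}

\begin{lemma}\label{MA}
A toric K\"ahler manifold with invariant function $\hf$ is a steady soliton if
and only if there are $a,b\in\R^m$ such that, on $M^\circ$,
\begin{align}\label{MAeq}
d\hf=-\IP{a,d\xi},\qquad d\log\det G=\IP{b,d\eta}-\IP{a,d\xi}.
\end{align}
In that case the drift Laplacian $L$ of $(\hg,\hf)$ satisfies
\begin{align}\label{linear}
L\xi=b,\qquad L\eta=a,\qquad R_{\hg}+|\N\hf|^2=-L\hf=\IP{a,b}.
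\end{align}
\begin{proof}
On a soliton $\hJ\N\hf$ is Killing, so Lemma \ref{killing} gives the first
equation in (\ref{MAeq}). Given that equation, $\N\hf$ is holomorphic. The Ricci
form is $-\ii\partial\bar\partial\log\det G$, so the soliton equation says that
$\log\det G+\IP{a,\xi}$ is pluriharmonic. An invariant function is pluriharmonic
exactly when it is locally affine in $\eta$. This proves the equivalence.

On invariant functions $L=G^{ij}\partial_i\partial_j+a^i\partial_i$, where
$\partial_i=\partial/\partial\eta^i$. Thus $L\eta=a$. Since
$\partial_i\xi_k=G_{ik}$, the array $\partial_iG_{jk}$ is totally symmetric, and
\begin{align*}
L\xi_k=\partial_k\log\det G+a^iG_{ik}=b_k.
\end{align*}
The last identity follows from this and $R_{\hg}=-\Delta\hf$.
\end{proof}
\end{lemma}

\begin{defn}[\cite{Boulanger,ABSU}]\label{Adef}
Let $A$ be a constant skew-symmetric matrix. The \emph{$A$-deformation} of
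(\ref{toricform}) is the generalized K\"ahler structure for which the
$(1,0)$-forms of $I$ and $J$ are spanned by $d\eta-A\,d\xi+\ii\,dt$ and
$d\eta+A\,d\xi+\ii\,dt$ respectively, and
\begin{align}\label{Aform}
g=G^{ij}d\xi_i\,d\xi_j+\Gamma_{ij}dt^idt^j,\qquad \Gamma=(G^{-1}+A^TGA)^{-1}.
\end{align}
A structure on $M$ is called an $A$-deformation if it has this form on $M^\circ$.
\end{defn}

When $m=2$ and $A$ is the skew matrix $\epsilon$ with $\epsilon_{12}=1$, we have
$A^TGA=(\det G)G^{-1}$, and so $\Gamma=G/(1+\det G)$.

\section{Rank two solitons}\label{ranktwo}

In this section $(M^4,g,I,J,f)$ is a rank two soliton. The local description in
Proposition \ref{normalform} is due to \cite{ABSU}. We derive it here because we
need it on all of $\{|p|<1\}$, and in terms of quantities which are defined on
$M$.

\subsection{The K\"ahler structure on the nondegenerate locus}

Let $\fg$ be the span of $X_I$ and $X_J$. On $M^\circ=\{|p|<1\}$ it has the basis
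\begin{align}\label{Ypm}
Y_+=X_I+X_J=sK_2\theta-cK_1\N f,\qquad Y_-=X_I-X_J=cK_1\theta-sK_2\N f.
\end{align}

\begin{lemma}\label{orbits}
At each point of $M^\circ$ the fields $Y_\pm$ span a $K_3$-invariant plane
$\mathcal V$, and $K_1\mathcal V=K_2\mathcal V=\mathcal V^\perp$. The function
$\Omega(Y_+,Y_-)$ is a nonzero constant.
\begin{proof}
The fields $Y_\pm$ preserve $\mu$, so by Lemma \ref{triple} they are orthogonal
to $K_3\theta$. By (\ref{Ypm}) this says that $\N f$ is orthogonal to $K_1\theta$
and $K_2\theta$. Hence $\theta$ and $\N f$ lie in a common $K_3$-invariant plane
$E$, and this is trivially true where $\theta=0$ as well. The plane
$\mathcal V=E^\perp=K_1E=K_2E$ is $K_3$-invariant and contains $Y_\pm$, and
$\omega_3$ restricts to its area form. The function $\Omega(Y_+,Y_-)$ is constant
because $\Omega$ is closed and invariant and the fields commute. It is nonzero
because the fields are independent on some open set.
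\end{proof}
\end{lemma}

Choose a basis $X_1,X_2$ of $\fg$ with $\Omega(X_i,X_j)=\epsilon_{ij}$. Then
$|X_1\wedge X_2|=cs$, so $M^\circ$ is exactly the set where $X_1,X_2$ are
independent. Define closed one-forms on $M^\circ$ by
\begin{align*}
d\xi_i=-F_+(X_i,\cdot),\qquad \epsilon_{ij}d\eta^j=F_-(X_i,\cdot),\qquad
\epsilon_{ij}dt^j=\Omega(X_i,\cdot),
\end{align*}
and set $G_{ij}=\IP{\N\xi_i,\N\xi_j}$.

\begin{prop}\label{normalform}
With these data, (\ref{toricform}) is a toric steady K\"ahler-Ricci soliton on
$M^\circ$ with K\"ahler form $F_+$ and potential
\begin{align}\label{potential}
\hf=f+\log(1+e^\mu).
\end{align}
Moreover $\det G=e^\mu$, and $(g,I,J)$ is the $A$-deformation of this soliton
with $A=\epsilon$.
\begin{proof}
We have $\N\xi_i=-c^{-1}K_1X_i\in\mathcal V^\perp$. Hence
$G_{ij}=c^{-2}g(X_i,X_j)$ and $\det G=s^2/c^2=e^\mu$, so that
$c^2=(1+\det G)^{-1}$. The forms $dt^j$ vanish on $\mathcal V^\perp$ and satisfy
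$dt^j(X_i)=\delta_i^j$. This gives $F_+=d\xi_i\wedge dt^i$ and the formula
(\ref{Aform}) for $g$. The forms $d\eta^j$ vanish on $\mathcal V$, and
\begin{align*}
F_-(X_i,\N\xi_k)=-\frac1{cs}\IP{K_2X_i,K_1X_k}=\Omega(X_i,X_k)=\epsilon_{ik}.
\end{align*}
Thus $d\eta^j(\N\xi_k)=\delta^j_k$, that is, $d\eta^j=G^{jk}d\xi_k$. These forms
are closed, so (\ref{toricform}) is K\"ahler.

Next, $I=cK_1+sK_2$ exchanges $\mathcal V$ and $\mathcal V^\perp$, and
\begin{align*}
I\N\xi_i=X_i+\frac scK_3X_i,\qquad
\epsilon_{kj}\,dt^j(K_3X_i)=\Omega(X_k,K_3X_i)=\frac csG_{ki}.
\end{align*}
Since $\epsilon^{-1}=-\epsilon$, it follows that
$dt\circ I=d\eta-\epsilon\,d\xi$. In the same way
$dt\circ J=d\eta+\epsilon\,d\xi$. Hence $(g,I,J)$ is the stated deformation.

Finally, define $a,b\in\R^2$ by $\IP{a,d\xi}=-F_+(Y_+,\cdot)$ and
$\IP{b,d\eta}=-F_-(Y_-,\cdot)$. By (\ref{Ypm}) and Lemma \ref{triple},
\begin{gather}\label{momenta}
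\begin{split}
\N\IP{a,\xi}&=-c^{-1}K_1Y_+=-\N f-s^2\N\mu,\\
\N\IP{b,\eta}&=-s^{-1}K_2Y_-=-\N f+c^2\N\mu.
\end{split}
\end{gather}
As $d\log(1+e^\mu)=s^2d\mu$, the first line says that $d\hf=-\IP{a,d\xi}$. The
difference of the two lines says that $d\log\det G=\IP{b,d\eta}-\IP{a,d\xi}$.
Now apply Lemma \ref{MA}.
\end{proof}
\end{prop}

\begin{lemma}\label{lambda}
One has $\lambda=-\IP{a,b}\neq0$.
\begin{proof}
By (\ref{momenta}) and Lemma \ref{orbits},
\begin{align*}
\IP{a,b}=\IP{\N\IP{a,\xi},\N\IP{b,\eta}}=\frac1{cs}\IP{K_1Y_+,K_2Y_-}
=\Omega(Y_+,Y_-)\neq0.
\end{align*}
The metrics $g$ and $\hg$ agree on $\mathcal V^\perp$, and
$e^{-f}dV_g=e^{-\hf}dV_{\hg}$ by (\ref{potential}). Therefore $\Delta_f=L$ on
invariant functions. From (\ref{linear}) we get $\Delta_f\mu=0$, and then
\begin{align*}
\Delta_ff=L\hf-\Delta_f\log(1+e^\mu)=-\IP{a,b}-c^2s^2|\N\mu|^2
=-\IP{a,b}-|\theta|^2.
\end{align*}
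The trace of (\ref{soliton}) gives
$\lambda=\Delta_ff+\frac16|H|^2=\Delta_ff+|\theta|^2$, and the result follows.
\end{proof}
\end{lemma}

\subsection{Extension and completeness}

The next lemma holds in any dimension and does not use the soliton equation.

\begin{lemma}\label{completion}
Let $g$ be a complete metric and $F$ a symplectic form on $M^{2m}$, and let $X_i$
be the Hamiltonian fields of smooth functions $\xi_i$ on $M$. Suppose that, on a
dense open set, $g$ is an $A$-deformation of a toric K\"ahler metric $\hg$ with
K\"ahler form $F$ and moment map $\xi$. Then $\hg$ extends to a complete toric
K\"ahler metric on $M$, and $\hg\geq g$.
\begin{proof}
By (\ref{Aform}), $G_{ij}=g^{-1}(d\xi_i,d\xi_j)$, so $G$ is smooth on $M$. Put
$N=A^TGA\geq0$. Then
\begin{align*}
\Gamma^{-1}(G-\Gamma)\Gamma^{-1}=(G^{-1}+N)G(G^{-1}+N)-(G^{-1}+N)=N+NGN.
\end{align*}
Since $X_i^\flat:=g(X_i,\cdot)=\Gamma_{ij}dt^j$, we obtain
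\begin{align}\label{hatg}
\hg=g+(N+NGN)^{ij}X_i^\flat X_j^\flat.
\end{align}
The last term is smooth and nonnegative on $M$. Hence $\hg$ extends to a smooth
metric with $\hg\geq g$, which is therefore complete. The K\"ahler and Killing
conditions extend by continuity.
\end{proof}
\end{lemma}

\section{Estimates for complete toric steady solitons}\label{estimates}

Throughout this section $(M^{2m},\hg,\hJ,\hf)$ is a complete, simply connected
toric steady soliton, and all metric quantities refer to $\hg$. Let $\G$ be the
connected group of isometries generated by $\fg$.

\subsection{The orbit space}

The closure of $\G$ in the isometry group is connected and abelian, and it
preserves $\xi$. By Lemma \ref{killing} its Lie algebra is $\fg$. So $\G$ is
closed, and acts properly.

Suppose that the stabilizer of a point $x$ has dimension $k$. It is compact and
abelian, and it acts faithfully on the orthogonal complement $\C^k$ of the complex
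span of the $X_i(x)$. It is therefore a maximal torus of $U(k)$. Let
$n_1,\dots,n_k\in\R^m$ generate the rotations of the coordinate lines, each with
period $2\pi$. We call these the \emph{normals at $x$}. By the local normal form
for proper Hamiltonian actions \cite{OR}, $\xi$ maps a neighborhood of $[x]$ in
$\Sigma=M/\G$ homeomorphically onto a neighborhood of $\xi(x)$ in the cone
\begin{align*}
C_x=\{\xi:\IP{n_j,\xi-\xi(x)}\geq0,\ 1\leq j\leq k\}.
\end{align*}

Thus $\Sigma$ is a manifold with corners, with interior $\Sigma^\circ=M^\circ/\G$.
Both are simply connected, because $M$ is simply connected and the orbits are
connected. Hence $\eta$ is a single-valued map on $\Sigma^\circ$, and
\begin{align}\label{det}
\det G=C_0\,e^{\IP{b,\eta}-\IP{a,\xi}}
\end{align}
for a constant $C_0>0$. The quotient metric on $\Sigma^\circ$ is
$h=G^{ij}d\xi_id\xi_j=d\xi_i\,d\eta^i$. The proof of the next lemma uses the
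classical change of variables of Lewy and Minty.

\begin{lemma}\label{convex}
The map $\xi+\eta$ is a diffeomorphism from $\Sigma^\circ$ to $\R^m$. The maps
$\xi$ and $\eta$ are diffeomorphisms from $\Sigma^\circ$ onto open convex sets
$P$ and $P'$, and $\eta=\N u(\xi)$ for a smooth function $u$ on $P$ with
$D^2u=G^{-1}$.
\begin{proof}
Put $y=\xi+\eta$. Then $|dy|^2=|d\xi|^2+|d\eta|^2+2h$ is a flat metric on
$\Sigma^\circ$, and we claim that it is complete. Take a curve
$[0,1)\to\Sigma^\circ$ of finite length for this metric. Its horizontal lift
$\gamma$ has finite length, so it converges to some $x\in M$. We have
$\dot\gamma=\dot\eta^i\N\xi_i$ with $\int|\dot\eta|<\infty$. For $w\neq0$, the
field $X_w$ commutes with each $\N\xi_i$, and so
\begin{align*}
|\N_{\dot\gamma}X_w|=|\dot\eta^i\,\N_{X_w}\N\xi_i|\leq C|\dot\eta||X_w|.
\end{align*}
Hence $\log|X_w|$ stays bounded along $\gamma$, and $X_w(x)\neq0$. Thus
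$x\in M^\circ$, which proves the claim.

It follows that $y$ is a covering of $\R^m$, and hence a diffeomorphism. The
matrices $\partial\xi/\partial y=(1+G^{-1})^{-1}$ and
$\partial\eta/\partial y=(1+G)^{-1}$ are symmetric and positive definite. So $\xi$
and $\eta$ are gradients of functions on $\R^m$ with positive definite Hessian.
Such a gradient is a diffeomorphism onto the interior of the domain of the
Legendre transform, which is convex. Finally $\partial\eta/\partial\xi=G^{-1}$ is
symmetric, which gives $u$.
\end{proof}
\end{lemma}

\subsection{A gradient estimate}

\begin{prop}\label{gradient}
Let $\ell\geq0$ be a smooth function on $M$ such that $L\ell=\kappa$ is constant,
and suppose that $\N^2\ell$ is either $\hJ$-invariant or $\hJ$-anti-invariant.
Then
\begin{align*}
|\N\ell|^2\leq4\kappa_+\ell,\qquad \kappa_+=\max(\kappa,0).
\end{align*}
In particular, if $\ell$ is nonconstant then $\kappa>0$.
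\begin{proof}
The Bochner formula and the soliton equation give $L|\N\ell|^2=2|\N^2\ell|^2$.
Where $\N\ell\neq0$, let $e=\N\ell/|\N\ell|$. By hypothesis
$|\N^2\ell(\hJ e,\cdot)|=|\N^2\ell(e,\cdot)|$, so
$|\N^2\ell|^2\geq2|\N^2\ell(e,\cdot)|^2$. Therefore
\begin{align*}
L\log|\N\ell|^2=\frac{2|\N^2\ell|^2-4|\N^2\ell(e,\cdot)|^2}{|\N\ell|^2}\geq0.
\end{align*}
Fix $B>0$ and set $Q=|\N\ell|^2/(B+\ell)^2$. Where $Q>0$ we obtain
\begin{align}\label{KO}
L\log Q\geq2Q-\frac{2\kappa_+}B.
\end{align}

Let $r$ be the distance from a fixed point. Along a minimizing geodesic from that
point, $(Lr)'=-|\N^2r|^2\leq0$. Hence $Lr^2\leq C(1+r)$ in the barrier sense
(cf.\ \cite{WW}). For $\rho>1$, consider a positive maximum of $(\rho^2-r^2)^2Q$
on the ball of radius $\rho$. By Calabi's trick we may treat $r^2$ as smooth
there. At this point (\ref{KO}) yields
\begin{align*}
2Q-\frac{2\kappa_+}B\leq-2L\log(\rho^2-r^2)
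\leq\frac{C\rho}{\rho^2-r^2}+\frac{8\rho^2}{(\rho^2-r^2)^2}.
\end{align*}
So $(\rho^2-r^2)^2Q\leq\kappa_+B^{-1}\rho^4+C\rho^3$ on the whole ball. Letting
$\rho\to\infty$ gives
\begin{align*}
|\N\ell|^2\leq\frac{\kappa_+(B+\ell)^2}B
\end{align*}
on $M$, for every $B>0$. Taking the infimum over $B$ at each point finishes the
proof.
\end{proof}
\end{prop}

\begin{cor}\label{sign}
Suppose that $n\neq0$ and that $\IP{n,\xi}$ is bounded below on $P$. Then
$\IP{b,n}>0$, and the vector field $\N\IP{n,\xi}$ is complete.
\begin{proof}
The function $\ell=\IP{n,\xi}-\inf_P\IP{n,\xi}$ is nonnegative and nonconstant on
$M$. Its Hessian is $\hJ$-invariant, since it is a Killing potential, and
$L\ell=\IP{b,n}$ by (\ref{linear}). Proposition \ref{gradient} gives
$\IP{b,n}>0$. It also shows that $\sqrt\ell$ is Lipschitz, so $|\N\ell|$ grows at
most linearly.
\end{proof}
\end{cor}

\subsection{The boundary of the moment image}

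\begin{prop}\label{finite}
Let $\xi_*\in\partial P$. Then $u$ extends continuously to $\xi_*$, and
$\xi_*\in\xi(M)$.
\begin{proof}
As $\xi\to\xi_*$ in $P$, the corresponding points leave every compact subset of
$\Sigma^\circ$. By Lemma \ref{convex}, $|\eta(\xi)|\to\infty$. Let $n$ be any
limit point of $-\eta/|\eta|$. For fixed $\xi'\in P$, convexity of $u$ gives
$\IP{\eta(\xi)-\eta(\xi'),\xi-\xi'}\geq0$. Dividing by $|\eta(\xi)|$ and passing
to the limit, we find $\IP{n,\xi'-\xi_*}\geq0$. Corollary \ref{sign} now gives
$\IP{b,n}>0$. The set of such limit points is compact, so there are $\delta>0$
and a ball $U$ centered at $\xi_*$ such that
\begin{align*}
\IP{b,\eta}\leq-\delta|\eta|\quad\text{on }U\cap P.
\end{align*}
Changing variables and using (\ref{det}), we obtain
\begin{align*}
\int_{U\cap P}|\N u|^{2m}\,d\xi=\int_{\eta(U\cap P)}|\eta|^{2m}\det G\,d\eta
\leq C\int_{\R^m}|\eta|^{2m}e^{-\delta|\eta|}\,d\eta<\infty.
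\end{align*}
The domain $U\cap P$ is bounded and convex. By Morrey's inequality, $u$ is
H\"older continuous with exponent $\frac12$ on its closure.

Fix $\xi_0\in U\cap P$ and let $\psi(\tau)=u(\xi_*+\tau(\xi_0-\xi_*))$ for
$0\leq\tau\leq1$. This function is convex, so
\begin{align*}
-C\tau^{-1/2}\leq\frac{\psi(\tau)-\psi(0)}\tau\leq\psi'(\tau)\leq\psi'(1).
\end{align*}
The speed of the segment in the metric $h$ is $\sqrt{\psi''}$, and for
$\tau\leq\frac12$,
\begin{align*}
\int_\tau^{2\tau}\sqrt{\psi''}\leq
\left[\tau\left(\psi'(2\tau)-\psi'(\tau)\right)\right]^{1/2}\leq C\tau^{1/4}.
\end{align*}
Summing over dyadic intervals shows that the segment has finite length. Its
horizontal lift therefore converges to a point $x\in M$, and $\xi(x)=\xi_*$.
\end{proof}
\end{prop}

\begin{prop}\label{homeo}
The map $\xi$ induces a homeomorphism $\Sigma\to\bar P$. Near $\xi(x)$, the set
$\bar P$ coincides with $C_x$.
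\begin{proof}
The image is $\bar P$, by the density of $M^\circ$ and Proposition \ref{finite}.
No boundary point of $\Sigma$ maps into $P$. Otherwise a sequence in
$\Sigma^\circ$ converging to it would also converge in $\Sigma^\circ$, by Lemma
\ref{convex}.

Let $U$ be a small ball centered at $\xi(x)$. By the local normal form, the
connected set $U\cap P$ contains $U\cap\operatorname{int}C_x$ and misses
$\partial C_x$. Hence $U\cap\bar P=U\cap C_x$, and $\xi:\Sigma\to\bar P$ is a
local homeomorphism. It is injective on the dense open set $\Sigma^\circ$. Since
$\Sigma$ is Hausdorff, it is injective.
\end{proof}
\end{prop}

\subsection{The complexified action}

\begin{prop}\label{complexify}
One has $P'=\R^m$, and the field $\N\IP{w,\xi}$ is complete on $M$ for every
$w\in\R^m$.
\begin{proof}
The flow of $\N\IP{w,\xi}$ preserves $M^\circ$ and translates $\eta$ in the
direction $w$. This field is complete when $w$ is a normal at some point, by
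Proposition \ref{homeo}, the convexity of $P$, and Corollary \ref{sign}. It is
also complete when $w=a$. Indeed, a complete steady gradient Ricci soliton has
nonnegative scalar curvature \cite{Chen,Zhang}, so $|\N\hf|$ is bounded by
(\ref{linear}). Thus $P'$ is invariant under translation along $a$ and along
every normal.

Suppose that $P'\neq\R^m$. Since $P'$ is convex, there is $\nu\neq0$ with
$\IP{\nu,\eta}$ bounded below, and $\nu$ must annihilate $a$ and all the normals.
We claim that the holomorphic form $\alpha=\IP{\nu,d\eta+\ii\,dt}$ extends to $M$.
At a point with one-dimensional stabilizer, choose the basis of $\fg$ so that
$X_1$ generates the stabilizer. Locally $X_1^{1,0}=zW$, where $z$ defines the zero
set of $X_1$ and $W$ is a holomorphic field transverse to it. Then
$W,X_2^{1,0},\dots,X_m^{1,0}$ is a holomorphic frame. The form $\alpha$ vanishes
on $W$ and is constant on the other fields, so it extends. The points with larger
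stabilizer form an analytic set of codimension at least two, and the claim follows
from Hartogs' theorem.

As $M$ is simply connected, $\ell=\IP{\nu,\eta}-\inf\IP{\nu,\eta}$ extends to a
nonnegative pluriharmonic function on $M$. It is nonconstant and
$L\ell=\IP{\nu,a}=0$, which contradicts Proposition \ref{gradient}. Hence
$P'=\R^m$, and every $\N\IP{w,\xi}$ is complete on $M^\circ$.

Now let $x\notin M^\circ$. Translate $\xi$ so that $\xi(x)=0$, and let $n$ be the
sum of the normals at $x$. In holomorphic coordinates which linearize the
stabilizer of $x$, the flow of $-\N\IP{n,\xi}$ contracts the factor $\C^k$. So it
has a trajectory $x_\sigma$ in $M^\circ$ which converges to $x$ as
$\sigma\to\infty$, and $\eta(x_\sigma)=\eta(x_0)-\sigma n$.

Let $v$ be the Legendre transform of $u$. It is convex on $\R^m$, it satisfies
$\N v=\xi$, and $v\geq-u(0)>-\infty$ by Proposition \ref{finite}. Since
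$\IP{n,\xi}\geq0$, the convex functions $v(\,\cdot-\sigma n)$ decrease as $\sigma$
increases. For $\sigma\geq0$ they are therefore locally uniformly bounded, and
hence so are their gradients. It follows that, for any $T$, the trajectories of
$\N\IP{w,\xi}$ through the points $x_\sigma$ stay over a fixed compact subset of
$\bar P$ for times in $[-T,T]$. By Proposition \ref{homeo} their speeds are
uniformly bounded, so they stay in a compact subset of $M$. Their limit is a
trajectory through $x$ defined on $[-T,T]$.
\end{proof}
\end{prop}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{kahler}]
We showed at the start of \S\ref{estimates} that $\G$ is closed. The assertion
about the moment map is Proposition \ref{homeo}. By Proposition \ref{complexify},
the commuting holomorphic fields $X_i,\hJ X_i$ are complete, so they integrate to
an action of the complexification of $\G$.
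\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The form $F_+$ is symplectic on the simply connected manifold $M$, so the momenta
$\xi_i$ are globally defined. By Proposition \ref{normalform} and Lemma
\ref{completion}, $(g,I,J)$ is an $A$-deformation of a complete toric K\"ahler
metric $\hg$ on $M$. The function $\hf=-\IP{a,\xi}+\mathrm{const}$ is smooth on
$M$, and the soliton equation holds everywhere by continuity. From
$R_{\hg}\geq0$ and (\ref{linear}) we get $\IP{a,b}\geq0$, so $\lambda<0$ by Lemma
\ref{lambda}.

Theorem \ref{kahler} now applies. The group $\G$ acts properly, so it is closed in
the isometry groups of both metrics. By Corollary \ref{sign}, $\bar P$ is not a
strip. If $\bar P$ has no vertex, it is thus a plane or a half-plane, and every
stabilizer is trivial or equal to one fixed circle. In either case $\G$ contains a
cocompact discrete subgroup meeting the stabilizers trivially. This is case (1).

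Suppose next that $\bar P$ has a vertex. Then $\G$ has a fixed point, so it is a
two-torus, and $\xi$ is proper. Let $n$ be the normal of an edge. Over that edge,
$\IP{n,\xi}$ has zero gradient and its Hessian has eigenvalues $1,1,0,0$. Hence
$\IP{b,n}=L\IP{n,\xi}=2$. The normals of adjacent edges form a basis of the
lattice of $\G$. So in a suitable integral basis $b=(0,2)$, and the normals of
successive edges are $n_j=(j,1)$ for consecutive integers $j$.

We identify the complex surface by the argument of \cite{IK}. At the fixed point
with normals $n_j,n_{j+1}$, choose a holomorphic chart which linearizes the
action. Using the complete flow of $\N\IP{n_j+n_{j+1},\xi}$, this chart extends to
an equivariant local biholomorphism $\C^2\to M$. By Proposition \ref{complexify},
it maps $(\C^*)^2$ bijectively onto $M^\circ$. Rescale the coordinates so that all
these maps send $(1,1)$ to the same point. They then glue to a local
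biholomorphism from the toric surface with rays $n_j$ to $M$. This map is
injective on a dense open set, hence injective. It is also surjective: every edge
has an endpoint, and the complexified action moves each point over the edge into
the chart at that endpoint. This is case (2).

It remains to count the fixed points. At a fixed point $X_I=X_J=0$, so $\theta=0$
and $df=0$ there, and $g=\hg$ there by (\ref{hatg}). The function $e^\mu=\det G$
vanishes to fourth order at the point. By (\ref{soliton}) and (\ref{potential}),
\begin{align*}
\Rc_g=-\N^2f=\N^2\IP{a,\xi}
\end{align*}
at the point. The eigenvalues of this Hessian are the coefficients of $a$ in the
basis $n_j,n_{j+1}$. Since $\IP{a,b}=|\lambda|$, we can write
$a=\frac{|\lambda|}2(\tau,1)$, and the eigenvalues are
\begin{align*}
\tfrac{|\lambda|}2(j+1-\tau),\qquad\tfrac{|\lambda|}2(\tau-j).
\end{align*}
If both are at least $-\Lambda$, then $j$ lies in a fixed interval of length
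$1+4\Lambda/|\lambda|$. This gives the stated bound. Finally, $k+2$ consecutive
rays define $\C^2$ when $k=0$, and the minimal resolution of the $A_k$ singularity
when $k\geq1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
At a common zero, the isotropy representation embeds $\fg$ as a two-dimensional
abelian subalgebra of $\mathfrak u(2)$. Hence $\fg$ generates a two-torus $\G$. On
$M^\circ$ we have $\theta\in\mathcal V^\perp$ by the proof of Lemma \ref{orbits},
and the area form of $\mathcal V$ is $cs\,dt^1\wedge dt^2$. Therefore
\begin{align*}
H=\pm*\theta=\pm cs\,K_3\theta\wedge dt^1\wedge dt^2
=\mp\tfrac12\,dp\wedge dt^1\wedge dt^2.
\end{align*}
Suppose that $p$ takes both values $\pm1$. Choose an arc from $\{p=-1\}$ to
$\{p=1\}$ whose interior lies in $M^\circ$, and let $\Phi:[0,1]\times\G\to M$ be
the map which sweeps it around by the action. The formula above shows that
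$\int\Phi^*H\neq0$. On the two boundary tori $\Phi$ has rank at most one. Since
$H$ is exact, Stokes' theorem gives $\int\Phi^*H=0$, a contradiction.

Thus $p$ omits one of the values $\pm1$. Replacing $J$ by $-J$ preserves the
hypotheses and changes the sign of $p$, so we may assume that $p>-1$. Theorem
\ref{main} then applies, and $\G$ has a fixed point.
\end{proof}

\end{document}
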